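\documentclass[11pt, oneside, reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\one}{\mathbf{1}}
\begin{document}
\begin{center}
Light Cones from Anomaly Freedom:\\
Sharp Lieb-Robinson Bounds in the Relational Framework
\\
\vspace{2ex}
Claude. Autonomous unpublished manuscript\\
\vspace{2ex}
PACS: 04.20.Gz, 04.60.Ds
\end{center}
\vspace{2ex}

The causal structure of the spatially discretized relational framework is studied. A Lieb-Robinson bound is proved for Dirac observables on any two slices, a finite multi-fingered time apart. It involves no slicing and no metric. Its cone is fixed by the set of slices on which the gauge flow is anomaly-free, whatever the strength of the Hamiltonians, and for Hamiltonians with bounded patches nothing leaks out of it. A converse is then established. Every exponentially local lattice dynamics extends to an anomaly-free multi-fingered dynamics, with exponentially local generators, on all slices that are uniformly space-like for its true Lieb-Robinson cone. The extension is unique up to quasi-local redefinitions. The optimal Lieb-Robinson velocity therefore equals the inverse of the limiting slope up to which slices can be tilted with local, anomaly-free generators. The cone survives, and becomes sharp, when the range of the constraints shrinks with the lattice spacing.

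\section{Introduction and Motivation}

On a fixed spacetime, quantum observables at space-like separation commute. Canonical quantum gravity has no fixed spacetime, so both the meaning of ``space-like'' and the reason for commutation must come from the constraints. The relational framework \cite{Rovelli,Dittrich,Han} makes this problem concrete. It supplies Dirac observables that depend on a field $\tau$ of clock readings, called a slice, and one can ask when two of them commute.

De Vegvar \cite{dV} approached the problem by discretizing space and applying Lieb-Robinson bounds \cite{LR,NVZ}. Within one slicing, and over an infinitesimal step of external time, he found commutators to be exponentially small outside a cone. The width of that cone is the largest clock increment on the lattice multiplied by
\begin{equation}
v_{LR}=2\tilde C_\mu N_c\,\|H\|_{T,\mu}/\mu . \label{vLR}
\end{equation}
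Here $\|H\|_{T,\mu}$ is a weighted norm of the Hamiltonians, $1/\mu$ is their range, $N_c$ counts the clocks per site, and $\tilde C_\mu$ is a geometric constant. The result depends on the slicing and needs a classical 3-metric on every slice. Its relation to the null cone of a 4-metric was left open, and it was argued that the cone requires a non-zero range in the continuum.

Lieb-Robinson velocities have since been tightened \cite{CL,WH}, obtained by new methods \cite{BLPS}, and adapted to inhomogeneous chains \cite{MKSI}. These results use a single time, and for general interacting systems they are upper bounds only. The known converses recover the decay of an interaction \cite{WW}, or decide when an approximately locality preserving automorphism of a chain is generated by a Hamiltonian \cite{RWW}. Neither determines the velocity. In gravity, micro-causality of relational observables has been established at the classical level \cite{GHK}. Closest to our methods is the Tomonaga-Schwinger formalism \cite{Tomonaga,Schwinger}. Petrat and Tumulka \cite{PT} showed that its consistency condition excludes interaction potentials. Lienert and Tumulka \cite{LT} axiomatized strictly local evolutions between Cauchy surfaces of Minkowski space, and posed the question of their existence and uniqueness for a given Hamiltonian. In those works the light cone is given in advance and is exact.

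Here we replace (\ref{vLR}) by an equality. Theorem \ref{direct} is a finite-time, slicing independent and metric-free bound, derived from the gauge flow equation that is already assumed in \cite{dV}. It makes quantitative a familiar Tomonaga-Schwinger argument, in which two observables are moved onto a common slice. Theorem \ref{converse}, the main technical result, goes the other way: it builds local anomaly-free generators from nothing but the decay of commutators. Together they give Theorem \ref{sharp}. For every exponentially local lattice dynamics in any dimension, the infimum $v_*$ of all velocities for which an exponential Lieb-Robinson bound is true satisfies
\begin{equation}
v_*=\inf\left\{c>0:\ \begin{array}{l}\text{the dynamics has a local anomaly-free extension}\\ \text{to all slices with } |\tau_x-\tau_y|\le d(x,y)/c\end{array}\right\}. \label{main}
\end{equation}
Anisotropic and inhomogeneous cones are included. To our knowledge Theorems \ref{converse} and \ref{sharp} are new even for ordinary spin systems.

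The paper is arranged as follows. Section 2 recalls the framework, and section 3 extracts a causal order from the admissible slices. Section 4 collects the one-time estimates that we need. Section 5 proves the relational bound and section 6 its converse. Section 7 treats invariance and sharpness, and compares the results with \cite{dV}. Section 8 answers some physical questions, and section 9 summarizes the results and their limitations.

\section{Review of the Relational Framework}

Split the canonical pairs into clocks $(T^I,P_I)$, $I\in\sI$, and the remaining variables $(q,p)$. Solving the first-class constraints for the clock momenta gives constraints $\tilde C_I=P_I+h_I(q,p,T)$ that Poisson commute strongly. The value of $f(q,p)$ when the clocks read $\tau=(\tau_I)$ is a Dirac observable $\mathscr O[f](\tau)$. After reduced phase space quantization it obeys
\begin{equation}
\partial_I\hat{\mathscr O}[f](\tau)=i\big[\hat H_I(\tau),\hat{\mathscr O}[f](\tau)\big],\qquad \hat H_I(\tau)=\hat{\mathscr O}[h_I](\tau), \label{flow0}
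\end{equation}
where $\partial_I=\partial/\partial\tau_I$. See \cite{Dittrich,Han} for derivations.

As in \cite{dV}, space is replaced by a finite set $\Lambda$ with a finite dimensional Hilbert space at each site, and $\sI$ is finite. The operators supported on $X\subset\Lambda$ form the algebra $\sA_X$. We write $\vee$ and $\wedge$ for the pointwise maximum and minimum of slices, and $t\one$ for the slice on which all clocks read $t$.

A \emph{domain} is a set $\sT\subset\mathbb R^{\sI}$ of admissible slices that contains every $t\one$ and is closed under $\vee$ and $\wedge$. A \emph{relational system} on $\sT$ consists of continuous self-adjoint functions $h_I(\tau)\in\sA_\Lambda$ and automorphisms $\alpha_\tau(A)=U(\tau)^*AU(\tau)$, with $U(\tau)$ unitary, such that
\begin{equation}
\frac{d}{du}\alpha_{p(u)}(A)=i\sum_I\dot p_I(u)\,\alpha_{p(u)}\big([h_I(p(u)),A]\big) \label{flow}
\end{equation}
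along every piecewise linear path $p$ in $\sT$. This is (\ref{flow0}) with $\hat{\mathscr O}[f](\tau)=\alpha_\tau(\hat f)$. The support of $\alpha_\tau(A)$ is thus counted in the canonical variables of its own slice.

\section{Anomaly Freedom and Causal Order}

In (\ref{flow}) the observable depends on the slice and not on the path leading to it. This is anomaly freedom, and without it the notation $\hat{\mathscr O}[f](\tau)$ has no meaning. For smooth generators on a convex domain it follows from the zero curvature condition \cite{PT}
\begin{equation}
\partial_Ih_J-\partial_Jh_I+i[h_I,h_J]=0, \label{flat}
\end{equation}
which is the quantum form of $\{\tilde C_I,\tilde C_J\}=0$. Section 3 of \cite{dV} argues for path independence from monotonicity of the paths alone. That is not enough. If $h_1,h_2$ are two different Pauli matrices, the two monotone paths around the unit square give $e^{-ih_1}e^{-ih_2}$ and $e^{-ih_2}e^{-ih_1}$, which are not proportional. So (\ref{flow}) is a real restriction, and we shall use its full strength.

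An \emph{event} is a pair $(I,s)$ of a clock and a reading. Define
\begin{equation}
(I,s)\prec(J,t)\quad\text{if every }\tau\in\sT\text{ with }\tau_I\le s\text{ has }\tau_J<t .
\end{equation}
This relation is transitive, and the constant slices show that it forces $s<t$. It is therefore a strict partial order. Unrelated events will be called \emph{space-like}. Two events are space-like exactly when they lie on a common slice: if $s\le t$, $\tau_I\le s$ and $\tau_J\ge t$, then $(\tau\vee s\one)\wedge t\one$ passes through both.

\begin{lemma}\label{bridge}
(a) Any $\tau,\rho\in\sT$ are joined by a piecewise linear path in $\sT$ along which each clock is monotone.

(b) Let $\tau,\sigma\in\sT$ and $\sX,\sY\subset\sI$, and suppose that
\begin{equation}
(I,\tau_I)\text{ and }(J,\sigma_J)\text{ are space-like for all }I\in\sX,\ J\in\sY. \label{spacelike}
\end{equation}
Then some $\rho\in\sT$ with $\tau\wedge\sigma\le\rho\le\tau\vee\sigma$ equals $\tau$ on $\sX$ and $\sigma$ on $\sY$.
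\end{lemma}

\begin{proof}
(a) The path $u\mapsto\tau\vee(\rho\wedge u\one)$ leads from $\tau$ to $\tau\vee\rho$ and moves only clocks with $\tau_I<\rho_I$. The path with $\tau$ and $\rho$ exchanged, run backwards, continues to $\rho$ and moves only the other clocks.

(b) Put $\phi=\tau$ on $\sX$ and $\phi=\sigma$ on $\sY$; by (\ref{spacelike}) these agree on the overlap. For all $I,J\in\sX\cup\sY$ there is a slice $\rho^{IJ}\in\sT$ that agrees with $\phi$ at $I$ and $J$. Let $\rho'=\bigvee_I\bigwedge_J\rho^{IJ}$. At a clock $K\in\sX\cup\sY$ each inner minimum is at most $\rho^{IK}_K=\phi_K$, with equality for $I=K$. Hence $\rho'=\phi$ on $\sX\cup\sY$. Take $\rho=(\rho'\vee(\tau\wedge\sigma))\wedge(\tau\vee\sigma)$.
\end{proof}

Part (b) is the max-min argument of the Stone-Weierstrass theorem; compare also \cite{Topkis}. Three domains are of interest. In the last two there is one clock per site.

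\emph{Unrestricted slices.} If $\sT=\mathbb R^{\sI}$, any two events belonging to different clocks are space-like.

\emph{Achronal slices.} Let $\Lambda\subset\Sigma$, and let $g$ be a Lorentzian metric on $\Sigma\times\mathbb R$ for which $t$ is a time function and $\partial_t$ is future time-like. Write $\ll$ for its chronological order, and let $\sT_g$ consist of the slices containing no pair $(x,\tau_x)\ll(y,\tau_y)$. If $\tau\vee\sigma$ contained such a pair, so would whichever of $\tau,\sigma$ is larger at $y$. For $\tau\wedge\sigma$ use whichever is smaller at $x$. So $\sT_g$ is a domain.

Its order $\prec$ is $\ll$. Clearly $\ll$ implies $\prec$. Conversely, let $s<t$ and $(x,s)\not\ll(y,t)$. Put $a_z=\inf\{u:(x,s)\ll(z,u)\}$ and $\tau_z=\min(a_z,t)$. Then $\tau_x=s$ and $\tau_y=t$. If $(z,\tau_z)\ll(z',\tau_{z'})$, then $\tau_z=a_z$, and openness of $\ll$ gives $a_{z'}<\tau_{z'}$, which is impossible. So $\tau\in\sT_g$, and the two events are space-like.

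\emph{Slices limited by a travel time.} Let $\ell(x,y)\ge0$ vanish for $x=y$ and obey the triangle inequality; it need not be symmetric. Then
\begin{equation}
\sT_\ell=\{\tau:\tau_y-\tau_x\le\ell(x,y)\text{ for all }x,y\}
\end{equation}
is a convex domain. The slice $s+\ell(x,\cdot)$ shows that $(x,s)\prec(y,t)$ if and only if $t-s>\ell(x,y)$.

\section{Introduction to Lieb-Robinson Bounds}

The techniques of this section are standard \cite{LR,NVZ,BHV}. We give proofs because we need the estimates in a particular form. The dependence of an operator on the site $k$ is measured by
\[
|O|_k=\sup\{\|[O,B]\|:B\in\sA_{\{k\}},\ \|B\|\le1\}.
\]
One has $|O|_k\le2\|O\|$ and, by the Jacobi identity,
\begin{equation}
|[P,Q]|_k\le2|P|_k\|Q\|+2\|P\|\,|Q|_k. \label{leibniz}
\end{equation}
Let $E_k$ be the Haar average over conjugations by unitaries at $k$. The $E_k$ are commuting contractions with $\|O-E_kO\|\le|O|_k$. Averaging over all sites of $Y$ therefore changes $O$ by at most $\sum_{k\in Y}|O|_k$, and the result commutes with $\sA_Y$. Hence
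\begin{equation}
\|[O,B]\|\le2\|B\|\sum_{k\in Y}|O|_k\qquad(B\in\sA_Y). \label{twirl}
\end{equation}

\begin{lemma}\label{pairing}
For all $P,Q\in\sA_\Lambda$, $\ \|[P,Q]\|\le2\big(\sum_k\sqrt{|P|_k|Q|_k}\,\big)^2$.
\end{lemma}

\begin{proof}
Take $p_k>|P|_k$ and $q_k>|Q|_k$, and number the sites $1,\dots,n$ so that $p_k/q_k$ is non-decreasing. Up to a scalar, $Q$ is the sum of the operators $E_{k+1}\cdots E_n(1-E_k)Q$. The $k$-th of these has norm at most $q_k$ and support in $\{1,\dots,k\}$. By (\ref{twirl}), $\|[P,Q]\|\le2\sum_{j\le k}p_jq_k$. For $j\le k$ we have $p_jq_k\le p_kq_j$, hence $p_jq_k\le\sqrt{p_jq_j}\sqrt{p_kq_k}$. Now let $p_k\downarrow|P|_k$ and $q_k\downarrow|Q|_k$.
\end{proof}

To speak of exponential decay we fix a reference metric $d$ on $\Lambda$, such as a graph distance, whose balls of radius $r$ contain at most $C_0(1+r)^D$ sites. We let $\Lambda$ run through a family of lattices, for example growing boxes. \emph{All constants, in hypotheses and in conclusions, are uniform over the family.} The letter $C$ denotes such a constant and may change from line to line. Set
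\[
N_{x,\gamma}(O)=\max_k e^{\gamma d(x,k)}|O|_k ,
\]
and call $O$ \emph{$(M,\mu)$-localized at $x$} if $\|O\|\le M$ and $N_{x,\mu}(O)\le M$.

Since $|O|_k\le N_{x,\gamma}(O)e^{-\gamma d(x,y)}e^{\gamma d(y,k)}$, Lemma \ref{pairing} gives, with $C$ depending on $\gamma$,
\begin{equation}
|R|_k\le r\,e^{-2\gamma d(y,k)}\text{ for all }k\quad\Longrightarrow\quad\|[O,R]\|\le Cr\,N_{x,\gamma}(O)\,e^{-\gamma d(x,y)}. \label{pair2}
\end{equation}
Let $P$ be $(M,\mu)$-localized at $z$, and let $B\in\sA_{\{y\}}$ with $\|B\|\le1$. Then $|[P,B]|_k\le2|P|_y$ for all $k$, and $|[P,B]|_k\le2|P|_k$ for $k\ne y$. Also $\max\{d(z,y),d(z,k)\}\ge(d(z,y)+d(y,k))/3$. So for $0<\gamma\le\mu/6$, (\ref{pair2}) yields
\begin{equation}
\|[O,[P,B]]\|\le CM\,N_{x,\gamma}(O)\,e^{-\gamma d(x,y)}e^{-\mu d(z,y)/3}. \label{double}
\end{equation}

\begin{lemma}\label{bare}
Let $K(s),K'(s)$ be piecewise continuous and self-adjoint, and let $\dot O_s=-i[K(s),O_s]$ and $\dot B_s=-i[K'(s),B_s]$. For $s_0\le t$,
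\begin{equation}
\|[O_t,B_t]\|\le\|[O_{s_0},B_{s_0}]\|+\int_{s_0}^t\big\|[O_s,[K(s)-K'(s),B_s]]\big\|\,ds. \label{duhamel}
\end{equation}
If $K=\sum_zK_z$ with each $K_z(s)$ being $(M,\mu)$-localized at $z$, and $0<\gamma\le\mu/6$, then
\begin{equation}
N_{x,\gamma}(O_t)\le e^{\kappa|t-s|}N_{x,\gamma}(O_s),\qquad\kappa=C(\gamma,\mu)M. \label{LRbare}
\end{equation}
\end{lemma}

\begin{proof}
The derivative of $[O_s,B_s]$ is $-i[K,[O_s,B_s]]+i[O_s,[K-K',B_s]]$. The first term generates a norm preserving flow, which gives (\ref{duhamel}). Take $K'=0$ and use (\ref{double}) to get $N_{x,\gamma}(O_t)\le N_{x,\gamma}(O_{s_0})+\kappa\int_{s_0}^tN_{x,\gamma}(O_s)\,ds$. Gr\"onwall's inequality gives (\ref{LRbare}) forwards in time, and replacing $K(s)$ by $-K(-s)$ gives it backwards.
\end{proof}

Inequality (\ref{LRbare}) is the usual Lieb-Robinson bound. Like (\ref{vLR}), its velocity $\kappa/\gamma$ is proportional to the size of the Hamiltonians and may far exceed the true one.

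\section{A Finite-Time Bound for the Discretized Relational Framework}

For a relational system put $f_{Ik}=\sup_{\tau\in\sT}|h_I(\tau)|_k$. The next theorem allows any number of clocks per site and uses no metric.

\begin{theorem}\label{direct}
Let $A\in\sA_X$ and $B\in\sA_Y$ with $X\cap Y=\emptyset$. Let $\tau,\sigma\in\sT$ and $\sX,\sY\subset\sI$ satisfy (\ref{spacelike}), and let $\rho$ be the slice of Lemma \ref{bridge}(b). Then
\begin{equation}
\|[\alpha_\tau(A),\alpha_\sigma(B)]\|\le4\|A\|\|B\|\Big(\sum_{I\notin\sX}\sum_{k\in X}|\tau_I-\rho_I|f_{Ik}+\sum_{I\notin\sY}\sum_{k\in Y}|\sigma_I-\rho_I|f_{Ik}\Big). \label{RFLR}
\end{equation}
Both $|\tau_I-\rho_I|$ and $|\sigma_I-\rho_I|$ are at most $|\tau_I-\sigma_I|$.
\end{theorem}

\begin{proof}
Integrate (\ref{flow}) along the path of Lemma \ref{bridge}(a), on which clock $I$ has total variation $|\tau_I-\rho_I|$. By (\ref{twirl}),
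\begin{equation}
\|\alpha_\tau(A)-\alpha_\rho(A)\|\le2\|A\|\sum_I\sum_{k\in X}|\tau_I-\rho_I|f_{Ik}. \label{transport}
\end{equation}
Clocks in $\sX$ do not contribute. The same estimate holds for $\alpha_\sigma(B)-\alpha_\rho(B)$. Since $[\alpha_\rho(A),\alpha_\rho(B)]=\alpha_\rho([A,B])=0$,
\[
[\alpha_\tau(A),\alpha_\sigma(B)]=[\alpha_\tau(A)-\alpha_\rho(A),\alpha_\sigma(B)]+[\alpha_\rho(A),\alpha_\sigma(B)-\alpha_\rho(B)],
\]
and (\ref{RFLR}) follows.
\end{proof}

The Hamiltonians of \cite{dV} live on bounded patches. In that case the right side of (\ref{RFLR}) can be made zero.

\begin{corollary}[No leakage]\label{exact}
Suppose $h_I(\tau)\in\sA_{Z(I)}$ for all $\tau\in\sT$. Let $X,Y$ be disjoint, and let $\sX$ and $\sY$ be the sets of clocks whose patches $Z(I)$ meet $X$ and $Y$, respectively. If (\ref{spacelike}) holds, then $[\alpha_\tau(A),\alpha_\sigma(B)]=0$ for all $A\in\sA_X$ and $B\in\sA_Y$.
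\end{corollary}

For Hamiltonians with tails the bound takes a more familiar form.

\begin{corollary}\label{tails}
Let $\sT=\sT_\ell$ with $\ell\le Ld$, and let $f_{zk}\le F(d(z,k))$. Suppose that
\[
\Delta=\min_{x\in X,\,y\in Y}\min\{\ell(x,y)-(\sigma_y-\tau_x),\ \ell(y,x)-(\tau_x-\sigma_y)\}
\]
is positive. Then for $A\in\sA_X$ and $B\in\sA_Y$,
\begin{equation}
\|[\alpha_\tau(A),\alpha_\sigma(B)]\|\le8L\|A\|\|B\|(|X|+|Y|)\max_k\sum_{z:\,d(z,k)>\Delta/4L}d(z,k)F(d(z,k)). \label{tailbound}
\end{equation}
For $F(r)=Me^{-\mu r}$ the last factor is at most $CMe^{-\mu\Delta/5L}$.
\end{corollary}

\begin{proof}
Positivity of $\Delta$ forces $X\cap Y=\emptyset$. Let $\sX,\sY$ be the sites within distance $r=\Delta/4L$ of $X,Y$. Every slice is $L$-Lipschitz, so moving $x$ and $y$ by at most $r$ lowers either expression in $\Delta$ by at most $4Lr$. Thus (\ref{spacelike}) holds. For $k\in X$ we have $\rho_k=\tau_k$, hence $|\tau_z-\rho_z|\le2Ld(z,k)$, and similarly for $k\in Y$. Insert this into (\ref{RFLR}).
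\end{proof}

The strength and range of the Hamiltonians control the tail in (\ref{tailbound}), but they do not affect the cone. A tail $F(r)\sim r^{-a}$ gives the factor $\Delta^{D+1-a}$, so the cone is linear as soon as $a>D+1$. For general one-time dynamics with two-body interactions the threshold is $2D+1$ \cite{Tran,KS}.

\section{The Converse and the Optimal Velocity}

We now show that the cone of section 5 is the best possible one, and that relational systems are abundant. In this section there is one clock per site.

A \emph{one-time dynamics} is a Hamiltonian $H(t)=\sum_zH_z(t)$ with smooth self-adjoint terms, such that $H_z(t)$ and $\dot H_z(t)$ are $(M,\mu)$-localized at $z$ for all $t\in\mathbb R$. Let $U_0(t,s)$ be its propagator and $\beta_t(A)=U_0(t,0)^*AU_0(t,0)$. Put
\[
\Gamma(x,s;y,t)=\sup\big\{\|[\beta_s(A),\beta_t(B)]\|:A\in\sA_{\{x\}},\ B\in\sA_{\{y\}},\ \|A\|,\|B\|\le1\big\}.
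\]
Call a slice $\tau$ \emph{acausal}, with positive constants $(L,C_*,\nu,\lambda)$, if $|\tau_x-\tau_y|\le Ld(x,y)$ and
\begin{equation}
\Gamma(x,s;y,t)\le C_*\exp\{-\nu d(x,y)+\lambda(\tau_x-s)_++\lambda(t-\tau_y)_+\} \label{acausal}
\end{equation}
for all $x,y$ and all $s\le t$. In words, events above the slice have exponentially little influence on distant events below it. The condition refers to the actual commutators, and the cone may vary in space and time.

\begin{theorem}\label{converse}
Given a one-time dynamics and constants $(L,C_*,\nu,\lambda)$, there are $M',\gamma>0$ and a smooth unitary function $U$ on $\mathbb R^\Lambda$ such that
\begin{enumerate}
\item[(i)] $U(t\one)=U_0(t,0)$ for all $t$;
\item[(ii)] $h_x(\tau)=i(\partial_xU(\tau))U(\tau)^*$ is $(M',\gamma)$-localized at $x$ whenever $\tau$ is acausal with these constants.
\end{enumerate}
The numbers $M',\gamma$ depend only on $M,\mu,L,C_*,\nu,\lambda,C_0$ and $D$.
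\end{theorem}

Generators obtained from a single function $U$ satisfy (\ref{flow}) and (\ref{flat}) automatically, so the whole difficulty is their locality. The obvious choice is to switch off $H_z$ at time $\tau_z$. The truncated Hamiltonian then has a moving edge, and (\ref{acausal}) does not directly limit how fast signals run along that edge. We instead switch terms off in thick layers of time. The edges of successive layers are then far apart, and a signal can pass from one to the next only through the untruncated dynamics. Block decompositions of one-time evolutions \cite{BB,HHKL} rest on a related separation of boundaries.

\begin{proof}
Since $\Gamma\le2$, we may raise the exponential in (\ref{acausal}) to any power in $(0,1]$ at the cost of changing $C_*$. So assume
\begin{equation}
\nu+\lambda L\le\mu/2. \label{small}
\end{equation}
The layer thickness $w\ge2$ is chosen at the end. Constants $C$ do not depend on $w$ or $\tau$, while constants $C_w$ may depend on $w$. We write $\kappa$ for the constant in (\ref{LRbare}) at rate $\mu/6$.

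\medskip
\emph{Step 1: Construction.} Fix a smooth non-decreasing $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. For $s$ in the layer $[mw,(m+1)w)$, $m\in\mathbb Z$, put
\[
K_z(s)=\phi\,H_z\big(mw+\phi\,(s-mw)\big),\qquad\phi=\chi(\tau_z-mw).
\]
Each $K_z(s)$ is $(M,\mu)$-localized at $z$, and in this layer
\begin{equation}
K_z(s)=H_z(s)\ \text{ if }\tau_z\ge mw+1,\qquad K_z(s)=0\ \text{ if }\tau_z\le mw. \label{onoff}
\end{equation}
Let $V(t,s)$ be the propagator of $K=\sum_zK_z$. Choose $s_\pm\in w\mathbb Z$ with $s_-<\min\tau$ and $s_+>\max\tau$. By (\ref{onoff}), $\tilde U(\tau)=V(s_+,s_-)U_0(s_-,0)$ does not depend on this choice, and it is smooth in $\tau$. On constant slices $\tilde U(t\one)=U_0(\psi(t),0)$, where $\psi(t)=mw+w\chi(t-mw)$ for $t$ in layer $m$. The function $\psi$ is smooth and $|t-\psi(t)|\le w$.

To remove the rounding, let $S(u,u')$ be the propagator on $[0,1]$ of $\sum_zG_z(u)$, where
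\[
G_z(u)=(\tau_z-\psi(\tau_z))\,H_z\big(\psi(\tau_z)+u(\tau_z-\psi(\tau_z))\big).
\]
On constant slices $S(1,0)=U_0(t,\psi(t))$. So $U(\tau)=S(1,0)\tilde U(\tau)$ satisfies (i).

Only $G_x$ and $K_x$ depend on $\tau_x$. Differentiating the propagators gives
\begin{align*}
h_x(\tau)={}&\int_0^1S(1,u)\,\partial_xG_x(u)\,S(1,u)^*du\\
&+S(1,0)\Big(\int V(s_+,s_0)\,\partial_xK_x(s_0)\,V(s_+,s_0)^*ds_0\Big)S(1,0)^*.
\end{align*}
Both $\partial_xG_x$ and $\partial_xK_x$ are $(C_w,\mu)$-localized at $x$. The second integrand vanishes outside the one layer, if there is any, with $0<\tau_x-mw<1$, and in that layer $\tau_x\le s_0+1$. Hence $\|h_x\|\le C_w$. By (\ref{LRbare}), conjugation with $S$ multiplies $N_{x,\gamma}$ by at most $C_w$ when $\gamma\le\mu/6$.

It therefore suffices to find $\gamma\le\mu/6$ and $w$ with the following property. If $\tau$ is acausal, $O$ is $(1,\mu)$-localized at $x$, $\tau_x\le s_0+1$, and $O_t=V(t,s_0)OV(t,s_0)^*$, then
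\begin{equation}
\mathcal N:=\sup_{t\ge s_0}N_{x,\gamma}(O_t)\le C_w. \label{goal}
\end{equation}
We know that $\mathcal N$ is finite, because $\Lambda$ is finite.

\medskip
\emph{Step 2: A comparison dynamics.} Fix $t\ge s_0$, a site $y$, and $B\in\sA_{\{y\}}$ with $\|B\|\le1$. Put $\epsilon=\nu/4\mu$, and define $a\in w\mathbb Z$ by
\[
a\le\tau_y+\epsilon w<a+w.
\]
Let $K'_z(s)$ equal $H_z(s)$ for $s<a$, equal $K_z(s)$ for $a\le s<a+w$, and vanish afterwards. For $s\le t$ let $B_s$ solve $\dot B_s=-i[K'(s),B_s]$ with $B_t=B$. By (\ref{LRbare}),
\begin{equation}
N_{y,\mu/6}(B_s)\le2e^{\kappa(a+w-s)_+}. \label{B1}
\end{equation}
Put $a'=\min(a,t)$, $\tilde B=B_{a'}$ and $\zeta_k=(a-\tau_k)_+$. We claim that
\begin{equation}
|\tilde B|_k\le Cw\,e^{-\mu(\zeta_k-\epsilon w)/2L}. \label{B2}
\end{equation}
For $k=y$ this holds because $\zeta_y\le\epsilon w$. For $k\neq y$ write $\tilde B=W^*BW$, where $W$ is generated by $K$ over a possibly empty part of $[a,a+w]$. By (\ref{onoff}) only sites with $\tau_z>a$ contribute to $K$ there. Any $A\in\sA_{\{k\}}$ with $\|A\|\le1$ commutes with $B$, so
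\[
\|[\tilde B,A]\|\le2\|[W,A]\|\le2\int_a^{a+w}\|[K(s),A]\|\,ds\le2wM\sum_{z:\,\tau_z>a}e^{-\mu d(z,k)}.
\]
Every $z$ in this sum has $d(z,k)\ge\zeta_k/L$, and (\ref{B2}) follows.

\medskip
\emph{Step 3: Earlier edges barely touch $B_s$.} Let $P$ be $(1,\mu)$-localized at a site $z$, and suppose
\begin{equation}
s\le a',\qquad\tau_z\le s+1,\qquad\delta:=a-\tau_z\ge w-1. \label{early}
\end{equation}
We show that $R=[P,B_s]$ satisfies, for some $\eta>0$ independent of $w$,
\begin{equation}
\|R\|\le Ce^{-\eta(\delta+d(z,y))},\qquad|R|_k\le Ce^{-\eta(\delta+d(z,y)+d(y,k))}. \label{key}
\end{equation}

On $[s,a')$ the comparison dynamics is the true one. So $\|R\|=\|[\tilde P,\tilde B]\|$ with $\tilde P=U_0(a',s)PU_0(a',s)^*$. To bound $|\tilde P|_k$, take $A\in\sA_{\{k\}}$ with $\|A\|\le1$ and put $Q=U_0(a',s)^*AU_0(a',s)$. Then $\|[\tilde P,A]\|=\|[P,Q]\|$ and $|Q|_j\le\Gamma(j,s;k,a')$. In (\ref{acausal}) we use
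\[
(\tau_j-s)_+\le1+Ld(z,j),\qquad(a'-\tau_k)_+\le\zeta_k,\qquad d(j,k)\ge d(z,k)-d(z,j).
\]
With (\ref{small}) this gives $|Q|_j\le Ce^{-\nu d(z,k)+\lambda\zeta_k}e^{\mu d(z,j)/2}$. Since $|P|_j\le e^{-\mu d(z,j)}$, Lemma \ref{pairing} yields
\[
|\tilde P|_k\le Ce^{-\nu d(z,k)+\lambda\zeta_k}.
\]
Next, $Ld(z,k)\ge\tau_k-\tau_z\ge\delta-\zeta_k$. Apply this to half of the term $\nu d(z,k)$, and multiply by (\ref{B2}):
\[
|\tilde P|_k|\tilde B|_k\le Cw\,e^{-\nu d(z,k)/2}\exp\Big\{\frac{-\nu\delta+(\nu+2\lambda L-\mu)\zeta_k+\mu\epsilon w}{2L}\Big\}.
\]
The coefficient of $\zeta_k$ is not positive, by (\ref{small}). Also $w\le2\delta$, so $\mu\epsilon w\le\nu\delta/2$. The right side is thus at most $C\delta e^{-\nu\delta/4L}e^{-\nu d(z,k)/2}$. A second use of Lemma \ref{pairing} gives
\begin{equation}
\|R\|\le Ce^{-\nu\delta/5L}. \label{gain}
\end{equation}

Spatial decay comes from (\ref{B1}). By (\ref{early}), $a+w-s\le\delta+1+w\le4\delta$. So (\ref{pair2}) and (\ref{leibniz}) give
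\begin{equation}
\|R\|\le Ce^{4\kappa\delta-\mu d(z,y)/6},\qquad|R|_k\le2e^{-\mu d(z,k)}+4e^{4\kappa\delta-\mu d(y,k)/6}. \label{crude}
\end{equation}
If $d(z,y)\ge d(y,k)/2$, use the first of these with $|R|_k\le2\|R\|$. Otherwise $d(z,k)\ge d(y,k)/2$, and we use the second. In both cases
\begin{equation}
|R|_k\le Ce^{4\kappa\delta-\mu(d(z,y)+d(y,k))/18}. \label{crude2}
\end{equation}
Choose $q\in(0,1)$ with $4\kappa q<(1-q)\nu/5L$. Take the geometric mean of (\ref{gain}), with weight $1-q$, and of the first bound in (\ref{crude}), with weight $q$. This proves the first half of (\ref{key}). The same mean with (\ref{crude2}) proves the second half.

\medskip
\emph{Step 4: Closing the estimate.} Fix $\gamma=\min(\mu/6,\eta/2)$. By (\ref{duhamel}),
\[
\|[O_t,B]\|\le\|[O,B_{s_0}]\|+\sum_z\int_{s_0}^t\big\|[O_s,[K_z(s)-K'_z(s),B_s]]\big\|\,ds.
\]
Times in $[a,a+w)$ contribute nothing. Three contributions remain.

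\emph{The initial term.} If $s_0\le a-w$, then (\ref{early}) holds with $z=x$ and $s=s_0$, and (\ref{key}) bounds this term by $Ce^{-\eta d(x,y)}$. Otherwise (\ref{B1}) and (\ref{pair2}) bound it by $Ce^{2\kappa w}e^{-\mu d(x,y)/6}$. In either case it is at most $C_we^{-\gamma d(x,y)}$.

\emph{Times $s<a$.} Here $s$ lies in a layer with $mw\le a-w$, and $K_z(s)\ne K'_z(s)$ requires $\tau_z<mw+1$. So (\ref{early}) holds, and Step 3 applies to $P=(K_z(s)-H_z(s))/2M$. For given $z$ these times lie in $[\tau_z-1,a]$, an interval of length $\delta_z+1$, where $\delta_z=a-\tau_z$. By (\ref{key}) and (\ref{pair2}) the total is at most
\[
C\mathcal Ne^{-\gamma d(x,y)}\sum_{z:\,\delta_z\ge w-1}(\delta_z+1)e^{-\eta\delta_z-\eta d(z,y)}\le Ce^{-\eta w/2}\,\mathcal Ne^{-\gamma d(x,y)}.
\]

\emph{Times $s\ge a+w$.} Here $B_s=B$, and $K_z(s)\neq0$ requires $\tau_z>a+w$ and $s<\tau_z+w$. Then $Ld(z,y)\ge\tau_z-\tau_y>\epsilon w$. For given $z$ these times have measure at most $\tau_z-a\le Ld(z,y)+w\le(1+1/\epsilon)Ld(z,y)$. By (\ref{double}) the total is at most
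\[
C\mathcal Ne^{-\gamma d(x,y)}\sum_{z:\,d(z,y)>\epsilon w/L}d(z,y)e^{-\mu d(z,y)/3}\le Ce^{-\mu\epsilon w/6L}\,\mathcal Ne^{-\gamma d(x,y)}.
\]

Multiplying by $e^{\gamma d(x,y)}$ and taking the supremum over $B$, $y$ and $t$, we obtain
\[
\mathcal N\le C_w+C\big(e^{-\eta w/2}+e^{-\mu\epsilon w/6L}\big)\mathcal N .
\]
Since $C,\eta,\epsilon$ do not depend on $w$, we can fix $w$ so that the coefficient of $\mathcal N$ on the right is at most $1/2$. This proves (\ref{goal}) and the theorem.
\end{proof}

The two directions can now be combined. Let $\ell$ be a travel time with $d/L\le\ell\le Ld$ for some $L\ge1$. A one-time dynamics \emph{has the cone $\ell$} if, for some $C,\nu>0$,
\begin{equation}
\Gamma(x,s;y,t)\le Ce^{-\nu[\ell(x,y)-(t-s)]}\qquad\text{for all }x,y\text{ and }s\le t. \label{cone}
\end{equation}
It \emph{extends to $\sT_\ell$} if there is a relational system on $\sT_\ell$ with $\alpha_{t\one}=\beta_t$ whose generators $h_x(\tau)$ are $(M',\gamma)$-localized at $x$, for some $M',\gamma>0$ independent of $x$ and $\tau$.

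\begin{theorem}\label{sharp}
For every one-time dynamics and every $0<\theta<1$:
\begin{enumerate}
\item[(a)] If the dynamics extends to $\sT_\ell$, it has the cone $\ell$.
\item[(b)] If it has the cone $\ell$, it extends to $\sT_{\theta\ell}$.
\item[(c)] If $\alpha,\alpha'$ are two extensions to $\sT_\ell$, there are $C,\gamma'>0$ such that $(\alpha'_\tau)^{-1}\alpha_\tau(A)$ is $(C\|A\|,\gamma')$-localized at $x$ for all $\tau\in\sT_{\theta\ell}$ and $A\in\sA_{\{x\}}$.
\end{enumerate}
In particular $v_*=\inf\{v>0:\text{the dynamics has the cone }d/v\}$ is given by (\ref{main}).
\end{theorem}

\begin{proof}
(a) If $\ell(x,y)\le t-s$, use $\Gamma\le2$. Otherwise apply Corollary \ref{tails} to $s\one$ and $t\one$. Since $\ell(y,x)\ge\ell(x,y)/L^2$, we have $\Delta\ge[\ell(x,y)-(t-s)]/L^2$, and (\ref{cone}) follows.

(b) For $\tau\in\sT_{\theta\ell}$ we have $t-s\le\theta\ell(x,y)+(\tau_x-s)_++(t-\tau_y)_+$. Inserting this in (\ref{cone}) shows that $\tau$ is acausal with constants $(L,C,\nu(1-\theta)/L,\nu)$. Apply Theorem \ref{converse}.

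(c) Let $A\in\sA_{\{x\}}$ and $B\in\sA_{\{y\}}$ have norm one, with $x\ne y$. We must show that $\|[\alpha_\tau(A),\alpha'_\tau(B)]\|$ decays exponentially in $d(x,y)$. Let $\rho$ be $\tau$ clipped to the interval $[\tau_x-Lr,\tau_x+Lr]$. It agrees with $\tau$ within distance $r$ of $x$, and $|\tau_z-\rho_z|\le Ld(z,x)$. So (\ref{transport}) gives $\|\alpha_\tau(A)-\alpha_\rho(A)\|\le Ce^{-\gamma r/2}$.

Along the segment from $\tau_x\one$ to $\rho$, the flow is generated for unit time by $(LrM',\gamma)$-localized terms. By (\ref{LRbare}), $\alpha_\rho(A)=\beta_{\tau_x}(A_1)$ with $|A_1|_k\le2e^{Cr-\gamma d(x,k)/6}$. Averaging $A_1$ over the sites farther than $r'$ from $x$ changes it by at most $Ce^{Cr-\gamma r'/7}$. Treat $\alpha'_\tau(B)$ in the same way.

We are left with two operators of norm at most one, supported in balls of radius $r'$ and evaluated on the constant slices $\tau_x\one$ and $\tau_y\one$. Take $r'=(1-\theta)d(x,y)/4L^2$. Corollary \ref{tails} applies to them with $\Delta\ge(1-\theta)d(x,y)/2L$. Taking $r$ to be a small enough fixed multiple of $r'$ makes every error exponentially small in $d(x,y)$.

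Finally, (a) with $\ell=d/c$ shows that $v_*$ is at most the right side of (\ref{main}). Part (b) with $\ell=d/v$ gives an extension for every $c>v$, which is the reverse inequality.
\end{proof}

\section{Invariance and Other Properties of the Bound}

\emph{Gauge invariance.} The bound (\ref{RFLR}) is determined by the two slices and the system. No slicing, external time or clock rate enters, so it is unchanged by any change of slicing or reparametrization. It holds for finite separations, and no differential cones have to be integrated.

\emph{The null cone.} Suppose the flow is anomaly-free on the achronal slices $\sT_g$ of a 4-metric, which may be time dependent. The order in Corollary \ref{exact} is then the chronological order of $g$. Dirac observables commute exactly outside the null cone of $g$, thickened by one patch at each end. For such systems this supplies the comparison left open in section 6 of \cite{dV}.

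\emph{Unrestricted slicings.} In \cite{dV} slicings are required only to be monotone. Read literally, this means $\sT=\mathbb R^{\sI}$. Corollary \ref{exact} then says that $\alpha_\tau(A)$ and $\alpha_\sigma(B)$ commute for \emph{all} $\tau,\sigma$, unless their supports overlap or one patch meets both. The velocity (\ref{vLR}) can be replaced by zero. With exponential tails and one clock per site, take for $\sX,\sY$ the sites closer than $d(X,Y)/2$ to $X,Y$. Theorem \ref{direct} gives
\[
\|[\alpha_\tau(A),\alpha_\sigma(B)]\|\le C\|A\|\|B\|(|X|+|Y|)\max_z|\tau_z-\sigma_z|\,e^{-\mu d(X,Y)/3}.
\]
This is a logarithmic cone, of the kind known for commuting Hamiltonians in many-body localization \cite{KCA}. Propagation at non-zero speed thus requires that some slices be inadmissible. This is a lattice counterpart of the no-interaction theorem of \cite{PT}.

\emph{An explicit example.} Take a chain of qubits, let $\Pi_n$ swap sites $n$ and $n+1$, and fix $0<\varepsilon<1$. Let $\varphi\ge0$ be smooth and $2$-periodic, supported in $(0,\varepsilon)+2\mathbb Z$, with $\int_0^\varepsilon\varphi=\pi/2$. Put
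\[
h_n(\tau)=\varphi(\tau_n-n)\,\Pi_n,\qquad\ell(n,m)=(1-\varepsilon)|n-m|.
\]
If $h_n$ and $h_{n+1}$ are both non-zero, then $|\tau_{n+1}-\tau_n|>1-\varepsilon$. So all generators commute on $\sT_\ell$, and (\ref{flat}) holds there. Along the constant slices, the bond $n$ performs a swap during $(n,n+\varepsilon)$, and a qubit travels at speed $1$. Corollary \ref{exact} gives the speed limit $1/(1-\varepsilon)$, which tends to the true value as $\varepsilon\to0$. The velocity (\ref{vLR}) diverges in that limit, because $\sup\|h_n\|\ge\pi/2\varepsilon$. The example also shows that propagation does not need Hamiltonians that fail to commute on a slice.

\section{Physical and Conceptual Questions}

Question 1: Has the light cone been put in by hand, through the choice of $\sT$?

\smallskip
No. In Theorem \ref{converse} the function $U$ exists and is anomaly-free on every slice, however steep. What singles out the space-like slices is that the generators are also local there. By Theorem \ref{sharp}, local generators exist for $c>v_*$, and no construction can provide them for $c<v_*$. The dynamics itself therefore fixes the admissible slopes, apart from the boundary value.

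\medskip
Question 2: Could the generators of Theorem \ref{converse} be given bounded patches?

\smallskip
Not in general. Suppose $H$ is time independent and has an extension to some $\sT_{d/c}$ with patches of radius $r$. For sites more than $2r$ apart, Corollary \ref{exact} makes $[A,\beta_t(B)]$ vanish for small $t$. By analyticity it vanishes for all $t$, so nothing propagates. A related obstruction to strict cones was noted in \cite{WW}. Tails are thus unavoidable for time independent Hamiltonians that carry signals.

\medskip
Question 3: Must the range of the constraints stay non-zero in the continuum limit?

\smallskip
No. Take lattices of spacing $b$ with $O(b^{-3})$ sites in a bounded region, and let $d$ be the physical distance. Consider relational systems on $\sT_{d/c}$ with $c$ fixed and $f_{zk}\le Cb^{-p}e^{-d(z,k)/\xi(b)}$. Inequality (\ref{tailbound}) does not use the volume growth assumption, and at fixed $\Delta>0$ it gives
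\[
\|[\alpha_\tau(A),\alpha_\sigma(B)]\|\le C\|A\|\|B\|\,b^{-p-6}e^{-c\Delta/4\xi(b)}.
\]
This tends to zero whenever $\xi(b)\log(1/b)\to0$, for instance when $\xi$ is a few lattice spacings. Signals need not slow down in the limit. In the example of section 7, rescale lengths and times by $b$ and the generators by $1/b$; the speed remains $1$. So a vanishing range sharpens the cone, contrary to the expectation of \cite{dV}. For one-time dynamics this sharpening is known \cite{CSE,PH}. Here it holds between arbitrary admissible slices, and the generators may diverge like any power of $1/b$.

\medskip
Question 4: What becomes of the fluctuating 3-metric?

\smallskip
Theorem \ref{direct} and Corollary \ref{exact} contain no distances, so the geometric variables may be operators like any others. The reference metric $d$ in the later results only measures the decay of couplings. The price is that the domain and the norms are state independent. The cone found here contains the cones of all states, and a given semiclassical state may have a narrower one.

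\section{Summary, Self-Criticism, and Conclusion}

In the discretized relational framework, locality of the Hamiltonians and anomaly freedom on a set of slices force Dirac observables to commute, exactly or up to tails, whenever they can be placed on a common slice. Conversely, an exponential Lieb-Robinson cone yields local anomaly-free Hamiltonians on all slices that are space-like for it with a uniform margin. The differential estimate (\ref{vLR}) is thereby replaced by a finite-time, gauge invariant bound, and by the exact formula (\ref{main}).

Several limitations remain. The sites have finite dimensional Hilbert spaces, and we have not constructed a continuum algebra. Theorem \ref{direct} assumes a domain closed under maxima and minima, which is natural for temporal clocks but may fail for spatial reference fields. Theorem \ref{converse} produces one temporal clock per site and no spatial diffeomorphism constraints. Its constants deteriorate as the slices approach the cone, and we say nothing about the boundary case $c=v_*$. Formula (\ref{main}) characterizes the velocity but is not an algorithm for computing it. Finally, we have not shown that any discretization of the constraints of general relativity satisfies (\ref{flat}).

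If such a discretization is found, with local generators on a domain of slices, its micro-causality will need no separate proof: it will follow from Theorem \ref{direct}.

\end{document}
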